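# Limits of heralded squeezing in a non-Hermitian degenerate parametric oscillator

Claude

*Autonomous unpublished manuscript*

## Abstract

Non-Hermitian terms have been proposed as a way to increase the squeezing inside a lossy cavity. We determine how much they can give, and at what cost, for a mode damped at rate $\kappa$ by a squeezed reservoir. Let $s$ be the steady-state variance in units of the reservoir variance, and let $\theta$ be the decay rate of the heralding probability. We first prove that the 3 dB limit $s\ge 1/2$ holds for every Hermitian Hamiltonian, however nonlinear, and obtain its sharp form for any number of modes. A positive decay operator removes this limit. For Gaussian steady states the least cost is exactly $\theta=\kappa(1-2s)$ for $1/3\le s\le1/2$, and $\theta=\kappa(1-s)^2/(4s)$ for $s\le1/3$. For unrestricted states with mean photon number at most $\bar n$, the least cost at fixed $s<1/2$ is of order $\kappa/\ln\bar n$, with matching upper and lower bounds on the order. Any degree of squeezing can therefore be held at an arbitrarily small, but never zero, heralding rate. We also solve exactly the oscillator of Wodedo *et al.* and find that its particular non-Hermitian terms do not reduce the amplitude-quadrature noise.

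## I. Introduction

Squeezed light stored in a resonator is useful for sensing and qubit readout, but it is harder to produce than squeezed traveling light. A degenerate parametric oscillator becomes unstable once its intracavity variance has fallen to half the vacuum value [1]. A squeezed reservoir lowers the reference level and leaves the factor of one half unchanged [2]. This 3 dB limit can be passed with auxiliary damped modes [3–5] or with continuous measurement and feedback [6].

The general bounds that we know of concern linear dynamics. Rudnicki and Gneiting characterized the Gaussian states of a damped mode that a quadratic Hamiltonian can stabilize [7]. Harwood and Serafini proved the 3 dB limit for quadratic Hamiltonians with passive coherent feedback [8]. Massel recently bounded the sum of the normalized variances of two linearly coupled, parametrically driven modes [9].

Non-Hermitian (NH) dynamics offers another route. It improves spin squeezing when the absence of decay is postselected [10], and the loss needed to reproduce a prescribed NH evolution has been studied in Ref. [11]. Wodedo *et al.* [12] added NH terms to the oscillator of Ref. [2]. From linearized Langevin equations, they reported parameter windows with less amplitude noise than in the Hermitian case. The largest possible improvement and its cost in success probability were left undetermined.

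In this paper we address both questions without linearization. The bounds allow arbitrary Hamiltonians and arbitrary positive decay operators, and each is accompanied by an explicit construction.

Section II defines the model, and Sec. III solves its quadratic version. Section IV establishes the Hermitian limit, Eqs. (12) and (13). Section V gives the exact Gaussian cost, Eq. (16). Section VI gives the logarithmic law for general states, Eq. (22). We conclude in Sec. VII. The longer proofs are in the appendices.

## II. Model

A cavity mode $a=(q+ip)/\sqrt2$ is coupled to a broadband squeezed vacuum with squeeze parameter $r$. The reservoir damps the Bogoliubov mode

$$
c=a\cosh r+a^\dagger\sinh r=\frac{Q+iP}{\sqrt2},\qquad Q=e^{r}q,\quad P=e^{-r}p .
$$

For the NH Hamiltonian $H-i\Gamma$, the non-normalized density operator [13] obeys

$$
\dot\rho=\mathcal L\rho=-i[H,\rho]-\{\Gamma,\rho\}+\kappa\mathcal D[c]\rho , \tag{1}
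$$

where $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$. The parametric interaction has the same form in both sets of operators:

$$
H_\lambda=\frac{i\lambda}{2}(a^2-a^{\dagger2})=\frac{i\lambda}{2}(c^2-c^{\dagger2})=-\frac\lambda2(QP+PQ). \tag{2}
$$

Photon numbers and Fock states refer to $c$ throughout.

A *steady state* is a normalized state of finite mean photon number satisfying

$$
\mathcal L\rho=-\theta\rho,\qquad\theta=2\langle\Gamma\rangle . \tag{3}
$$

If $H$ or $\Gamma$ is unbounded, we require it to have a finite expectation value in each occupied eigenvector of $\rho$.

When $\Gamma\ge0$, Eq. (1) describes the runs in which a detector with jump operator $\sqrt{2\Gamma}$ has not clicked. The reservoir port is not monitored. The steady state then survives for a time $T$ with probability $e^{-\theta T}$, and we call $\theta$ the *heralding rate*.

Let $V$ be the symmetrized covariance matrix of $(Q,P)$, and let $s\le s'$ be the eigenvalues of $2V$. The reservoir alone gives $s=1$. When $Q$ is the squeezed axis, the laboratory variance is

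$$
\langle\delta q^2\rangle=\tfrac12\,s\,e^{-2r}. \tag{4}
$$

Our bounds start from the eigenbasis of the steady state. Write $\rho=\sum_ip_i|i\rangle\langle i|$ and $W_{ij}=|\langle i|c|j\rangle|^2$. The Hamiltonian drops out of the diagonal elements of Eq. (3). For $\Gamma\ge0$ and every $p_i>0$, this leaves

$$
\theta p_i+\kappa\sum_j\left(W_{ij}p_j-W_{ji}p_i\right)=2p_i\langle i|\Gamma|i\rangle\ge0 . \tag{5}
$$

For $\Gamma=0$ this is the spectral stabilizability condition of Ref. [14].

## III. Quadrature fluctuations

Let $H$ equal $H_\lambda$ plus a coherent drive. Let $\Gamma$ equal $\frac12x^{\mathsf T}Gx$ plus linear and constant terms, with $x=(Q,P)^{\mathsf T}$ and $G$ real and symmetric. On the Wigner function, $-\{\Gamma,\cdot\}$ acts exactly as

$$
-2\Gamma(x)+\tfrac14\nabla^{\mathsf T}\tilde G\nabla,\qquad
\tilde G=\begin{pmatrix}G_{22}&-G_{12}\\-G_{12}&G_{11}\end{pmatrix}.
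$$

Gaussian states therefore stay Gaussian. The first term adds $2G$ to $d(V^{-1})/dt$ and the second is a diffusion, so

$$
\dot V=AV+VA^{\mathsf T}+\frac\kappa2I-2VGV+\frac12\tilde G , \tag{6}
$$

with $A=\mathrm{diag}(-\kappa/2-\lambda,\,-\kappa/2+\lambda)$. Such Riccati equations are standard in NH dynamics [15]. Deviations of both the mean and the covariance from a fixed point are governed by the drift matrix $A-2VG$.

The decay operator of Ref. [12] is

$$
\Gamma=\frac{i\chi}{2}(a^2-a^{\dagger2})+\frac\eta2(a+a^\dagger)+\frac\gamma2 ,
$$

for which $G_{11}=G_{22}=0$ and $G_{12}=-\chi$. Equation (6) shows that $\eta$, $\gamma$ and the coherent drive have no effect on $V$.

Take $\chi\ne0$, and define $\tilde\kappa=\kappa-4\chi V_{12}$ and $y=\tilde\kappa^2-4\lambda^2$. The stationary equations are

$$
2V_{11}=\frac{\kappa}{\tilde\kappa+2\lambda},\quad
2V_{22}=\frac{\kappa}{\tilde\kappa-2\lambda},\quad
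\kappa V_{12}=2\chi\left(V_{11}V_{22}+V_{12}^2+\tfrac14\right). \tag{7}
$$

Positive variances require $\tilde\kappa>2|\lambda|$. The last equation then gives $\chi V_{12}>0$, so $\tilde\kappa<\kappa$. Eliminating $V$ from that equation yields

$$
y^2-(\kappa^2-4\lambda^2-4\chi^2)\,y+4\chi^2\kappa^2=0 . \tag{8}
$$

A Gaussian steady state thus requires

$$
4\lambda^2+4\chi^2+4\kappa|\chi|\le\kappa^2 . \tag{9}
$$

The drift matrix has trace $-\tilde\kappa$ and determinant $(y^2-4\chi^2\kappa^2)/(4y)$. When Eq. (9) is strict, the larger root of Eq. (8) is therefore the stable one. Since $y<\kappa\tilde\kappa$, substitution gives

$$
4\det V-1=\frac{2\kappa(\kappa\tilde\kappa-y)}{(\kappa+\tilde\kappa)y}>0,\qquad
\frac1s+\frac1{s'}=\frac{2\kappa\tilde\kappa(\kappa+\tilde\kappa)}{2\kappa^2\tilde\kappa-(\kappa-\tilde\kappa)y}<2 . \tag{10}
$$

The state is physical, but no quadrature reaches $s=1/2$. Moreover, $\tilde\kappa<\kappa$ means that every $\chi\neq0$ *raises* the amplitude variance above the Hermitian value $2V_{11}=\kappa/(\kappa+2\lambda)$.

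The improvement reported in Ref. [12] comes from the linearized equations used there, which do not reproduce Eq. (6). The values $\lambda=0.48\kappa$ and $\chi=0.085\kappa$, used for one of its spectra, also violate Eq. (9). A different decay operator is needed.

## IV. Hermitian limit

To identify an NH advantage, we must know what Hermitian dynamics can do. Consider finitely many modes $c_k$, possibly coupled to other undamped systems, with an arbitrary joint Hamiltonian. Each mode has the dissipator

$$
\kappa_k(\nu_k+1)\mathcal D[c_k]+\kappa_k\nu_k\mathcal D[c_k^\dagger],
$$

where $\kappa_k>0$ and $\nu_k\ge0$ is a thermal occupation. Choose any quadratures $X_k=Q_k\cos\varphi_k+P_k\sin\varphi_k$, and set $s_k=\langle\delta X_k^2\rangle/(\nu_k+\frac12)$.

Appendix A proves that, for $\Gamma\ge0$ and every $\zeta>0$, each steady state satisfies

$$
\theta\ln\left(1+\frac1\zeta\right)\ge\sum_k\kappa_k\left(\frac{Z^2}{2s_k}-Z\right),\qquad
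Z=1-\zeta\sum_i\ln\left(1+\frac{p_i}{\zeta}\right). \tag{11}
$$

Since $0\le\zeta\ln(1+p_i/\zeta)\le p_i$, dominated convergence gives $Z\to1$ as $\zeta\to0$. For $\theta=0$, and in particular for every Hermitian Hamiltonian, we obtain

$$
\boxed{\;\sum_k\frac{\kappa_k}{s_k}\le2\sum_k\kappa_k\;} \tag{12}
$$

Conversely, any positive numbers $s_k$ satisfying Eq. (12) strictly are realized by a stable quadratic Hamiltonian (Appendix B). Equation (12) is therefore the exact attainable region, up to its boundary.

For one damped mode it gives $s\ge1/2$. Neither a Kerr term, nor any higher nonlinearity, nor an undamped ancilla can pass 3 dB. For two modes, the Cauchy–Schwarz inequality gives

$$
s_1+s_2\ge\frac12+\frac{\sqrt{\kappa_1\kappa_2}}{\kappa_1+\kappa_2}.
$$

This is the bound found in Ref. [9] for a family of linear systems. It now holds for all interactions.

For the single mode of Eq. (1), with no ancilla and $\theta=0$, Appendix C proves the stronger relation

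$$
\frac1s+\frac1{s'}\le2 . \tag{13}
$$

The Hermitian parametric oscillator satisfies this with equality, in agreement with the Gaussian analysis of Ref. [7]. At every level of antisqueezing, it is thus optimal among all single-mode Hamiltonians.

## V. Gaussian heralded squeezing

We return to one damped mode with $\nu=0$, and allow any finite number of undamped auxiliary modes. The operators $H$ and $\Gamma\ge0$ are arbitrary, but the steady state is assumed Gaussian.

In its normal modes $b_j$, the state is a product of thermal states with Boltzmann factors $x_j\in[0,1)$. Write

$$
c=\langle c\rangle+\sum_j(\alpha_jb_j+\beta_jb_j^\dagger),\qquad\sum_j(|\alpha_j|^2-|\beta_j|^2)=1 ,
$$

and put $T_j=(1+x_j)/(1-x_j)$. We apply Eq. (5) to the joint vacuum of the $b_j$, and separately bound the variance of an arbitrary quadrature. This gives

$$
\frac\theta\kappa\ge\sum_j\left(|\beta_j|^2-x_j|\alpha_j|^2\right),\qquad
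s\ge\sum_jT_j\left(|\alpha_j|-|\beta_j|\right)^2 . \tag{14}
$$

Let $t\ge1$ and $k=t(t+1)$. By Eq. (14), $\theta/\kappa+ks-t$ is bounded below by a sum of quadratic forms in $(|\alpha_j|,|\beta_j|)$, with matrices

$$
\begin{pmatrix}kT_j-x_j-t&-kT_j\\-kT_j&kT_j+1+t\end{pmatrix}.
$$

Each matrix has a positive lower diagonal entry and determinant $(t^2-1)x_j\ge0$. Hence

$$
\theta/\kappa\ge t-t(t+1)s . \tag{15}
$$

The best choice is $t=\max\{1,(1-s)/(2s)\}$, which gives

$$
\boxed{\;\frac\theta\kappa\ge F(s)=\begin{cases}1-2s,&\frac13\le s\le\frac12,\\[4pt]\dfrac{(1-s)^2}{4s},&0<s\le\frac13 .\end{cases}\;} \tag{16}
$$

To show that this bound is sharp, take a single mode with

$$
H=H_\lambda,\qquad\Gamma=\frac g2\,b^\dagger b,\qquad b=\frac{e^zQ+ie^{-z}P}{\sqrt2}. \tag{17}
$$

For a target $s<1/2$ and a purity $\mu\in(0,1)$, choose

$$
e^{-2z}=\mu s,\qquad
\lambda=\frac\kappa4\left(\frac1s-\mu^2s\right),\qquad
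g=\frac{\kappa\mu}{1-\mu^2}\left(\frac1s+\mu^2s-2\right). \tag{18}
$$

Here $G=\frac g2\mathrm{diag}(e^{2z},e^{-2z})$, and substitution shows that $2V=\mathrm{diag}(s,1/(\mu^2s))$ is a fixed point of Eq. (6). It is stable, because its drift eigenvalues are

$$
-\frac\kappa2-\lambda-\frac g{2\mu},\qquad-\frac{\kappa\mu^2s}2-\frac{g(1+\mu^2)}{4\mu}.
$$

Its heralding rate is

$$
\theta=g\langle b^\dagger b\rangle=\kappa\,\frac{s^{-1}+\mu^2s-2}{2(1+\mu)} . \tag{19}
$$

For $1/3<s<1/2$, the choice $\mu=(1-2s)/s$ gives $\theta=\kappa(1-2s)$. For $s\le1/3$, the limit $\mu\to1$ gives the second branch of Eq. (16). Thus $\kappa F(s)$ is the exact infimum. For example, $\lambda=0.6\kappa$, $g=0.4\kappa$ and $e^{-2z}=0.2$ give $s=0.4$ at the optimal rate $\theta=0.2\kappa$.

Passing 3 dB does not require $z\ne0$. For $z=0$ and $r=0$, the detector is an ordinary photon counter on a second port, a setting whose counting statistics are well studied [16]. For $z=0$ and any $r$, Eq. (6) has a stable fixed point at every $\lambda\ge0$, with

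$$
s=\frac{R_+-\kappa-2\lambda}{g},\qquad\theta=\frac{R_++R_-}{4}-\frac{\kappa+g}{2},
$$

where $R_\pm=\sqrt{(\kappa\pm2\lambda)^2+g(2\kappa+g)}$. The drift eigenvalues are $-R_\pm/2$, and $s\to0$ as $\lambda\to\infty$. If the detector record is ignored, the port only adds loss and Eq. (12) applies. The improvement is therefore due to the conditioning.

## VI. Non-Gaussian heralded squeezing

Nonlinearity cannot improve on the Hermitian limit, but it does lower the heralding cost. Fix $s<1/2$. Let $\theta_*(s,\bar n)$ be the infimum of $\theta$ over all single-mode $H$ and $\Gamma\ge0$, and over their steady states with normalized variance at most $s$ and $\langle c^\dagger c\rangle\le\bar n$.

For any such state, $\sigma=\sqrt{\det V}\le\frac12\sqrt{2\bar n+1}$. A Gaussian unitary brings the mean photon number to $\sigma-\frac12$ without changing the eigenvalues. At fixed spectrum, the energy is least when the eigenvalues $p_0\ge p_1\ge\dots$ occupy successive Fock states. Hence $\sum_i(i+\frac12)p_i\le\sigma$, and so $p_i\le2\sigma/(i+1)^2$. It follows that

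$$
1-Z\le\zeta\int_0^\infty\ln\left(1+\frac{2\sigma}{\zeta u^2}\right)du=\pi\sqrt{2\sigma\zeta}.
$$

Take $0<\delta<1-2s$ and $\zeta=\delta^2/(2\pi^2\sigma)$, so that $Z\ge1-\delta$. The function $Z^2/(2s)-Z$ increases on this range. Equation (11) therefore gives

$$
\theta_*(s,\bar n)\ge\frac{\kappa(1-\delta)(1-\delta-2s)}{2s\,\ln\left(1+\pi^2\delta^{-2}\sqrt{2\bar n+1}\right)} . \tag{20}
$$

For the converse we use $\Gamma=gc^\dagger c/2$ and a parametric oscillator above threshold, modified in two ways. The matrix element between $|0\rangle$ and $|2\rangle$ is weakened, and the Fock ladder is cut off at a high level. Appendix D proves that this system has a steady state with $2\langle Q^2\rangle<s$, mean photon number $\bar n$, and heralding rate

$$
\theta_0=\frac{12\,\kappa\,\ln(120/s)}{s\,\ln\bar n}, \tag{21}
$$

whenever $\bar n>1$ is large enough that $\theta_0\le\kappa/4$. The conditional evolution reaches this state from the vacuum of $c$.

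Letting $\bar n\to\infty$ and then $\delta\to0$ in Eq. (20), we conclude that

$$
\boxed{\;\frac{1-2s}{s}\le\liminf_{\bar n\to\infty}\frac{\theta_*\ln\bar n}{\kappa}\le\limsup_{\bar n\to\infty}\frac{\theta_*\ln\bar n}{\kappa}\le\frac{12}{s}\ln\frac{120}{s}\;} \tag{22}
$$

The Gaussian cost stays at or above $\kappa F(s)$ at any energy, whereas the unrestricted cost tends to zero.

Intuitively, the weak matrix element makes escape from the vacuum slow, and this sets $\theta$. After escaping, the field is amplified in $P$ and squeezed in $Q$ for a long time before the weakly coupled detector clicks. Most surviving runs are in this second stage.

## VII. Conclusion

No Hermitian Hamiltonian can hold a single damped mode more than 3 dB below its reservoir level, and Eq. (12) is the sharp extension to networks. The NH terms of Ref. [12] also respect this limit, but a positive decay operator removes it. The required heralding rate is exactly $\kappa F(s)$ for Gaussian states and is of order $\kappa/\ln\bar n$ in general.

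The constants in Eq. (22) do not match, and their optimal value remains open. The construction behind Eq. (21) needs exponentially many photons, so it establishes a limit of principle. The oscillators of Sec. V work at moderate parameters. The rate $\theta$ measures the cost of holding the intracavity state. We have not optimized its preparation or calculated conditional output spectra.

## Appendix A: Proof of the general inequality

The proof is a regularized entropy balance. Its Cauchy–Schwarz step follows Kemperman's proof of Pinsker's inequality [17]. Related estimates appear in thermodynamic trade-off relations and in bounds on bosonic entropy rates [18].

Define

$$
f_i=\ln(1+p_i/\zeta),\qquad\phi_i=p_i-\zeta f_i\in[0,p_i],
$$

so that $\sum_i\phi_i=Z$. Let $d(u,v)=u\ln(u/v)-u+v$ and $d_{ij}=d(p_j+\zeta,p_i+\zeta)\ge0$. Then

$$
d_{ij}=p_j(f_j-f_i)+\phi_i-\phi_j .
$$

The sums below converge absolutely, because $f$ is bounded and the photon number is finite.

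First consider the single jump operator $c$. The relation $[c,c^\dagger]=1$ gives $\sum_{ij}W_{ij}(\phi_i-\phi_j)=Z$. Multiplying Eq. (5) by $f_i$ and summing, we find

$$
\theta\sum_ip_if_i\ge\kappa\sum_{ij}W_{ij}p_j(f_j-f_i)=\kappa(E-Z),\qquad E=\sum_{ij}W_{ij}d_{ij}. \tag{A1}
$$

Let $X$ be any quadrature with its mean subtracted. The commutator $[c,X]$ is a number of modulus $1/\sqrt2$. Therefore

$$
\frac{Z^2}2=\Big|\sum_{ij}c_{ij}X_{ji}(\phi_i-\phi_j)\Big|^2\le E\sum_{p_i\ne p_j}|X_{ij}|^2\frac{(\phi_i-\phi_j)^2}{d_{ij}} . \tag{A2}
$$

The function $(2t+4)(t\ln t-t+1)-3(t-1)^2$ has a double zero at $t=1$ and second derivative $4(\ln t+1/t-1)\ge0$. It is thus nonnegative, which means $(u-v)^2/d(u,v)\le\frac23(u+2v)$. Consequently

$$
\frac{(p_i-p_j)^2}{2}\left(\frac1{d_{ij}}+\frac1{d_{ji}}\right)\le p_i+p_j+2\zeta .
$$

The quotient $(\phi_i-\phi_j)/(p_i-p_j)$ is the average of the concave function $u/(u+\zeta)$ between $p_j$ and $p_i$. Both the quotient and its square are therefore at most $(p_i+p_j)/(p_i+p_j+2\zeta)$.

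After symmetrization in $i$ and $j$, the last sum in Eq. (A2) is at most $\sum_{ij}|X_{ij}|^2(p_i+p_j)=2\langle X^2\rangle$. Hence

$$
E\ge\frac{Z^2}{4\langle X^2\rangle}.
$$

For the jump operator $c^\dagger$ the same argument applies, with $E+Z$ in place of $E-Z$ in Eq. (A1). The contributions of different jump operators add. Mode $k$ thus contributes at least

$$
\kappa_k\left[\frac{(2\nu_k+1)Z^2}{4\langle\delta X_k^2\rangle}-Z\right].
$$

Together with $\sum_ip_if_i\le\ln(1+1/\zeta)$, this proves Eq. (11).

## Appendix B: Attainability of the Hermitian limit

Suppose that Eq. (12) holds strictly. Set $U=\mathrm{diag}[s_k(\nu_k+\frac12)]$, and take $H=\frac12\sum_{kl}M_{kl}\{P_k,Q_l\}$ with

$$
M=\mathrm{diag}\left(\frac{\kappa_k}2-\frac{\kappa_k}{2s_k}\right)+U^{1/2}JU^{-1/2},
$$

where $J$ is real and antisymmetric.

The drift of the $Q_k$ is $M-\mathrm{diag}(\kappa_k/2)$. It is similar to $J-\mathrm{diag}[\kappa_k/(2s_k)]$ and hence stable. The diffusion matrix is $\mathrm{diag}[\kappa_k(\nu_k+\frac12)]$, so $U$ solves the stationary covariance equation.

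The drift of the $P_k$ is $-M^{\mathsf T}-\mathrm{diag}(\kappa_k/2)$. It is similar to $\Delta+J$, where $\Delta=\mathrm{diag}[\kappa_k/(2s_k)-\kappa_k]$ has negative trace. We stabilize it by rotation [19].

Choose a real orthonormal basis in which all diagonal entries of $\Delta$ are equal, and hence negative. In this basis, let $J$ consist of $2\times2$ rotation generators with frequencies $\omega,2\omega,\dots$, plus one zero entry if the dimension is odd. The eigenvalues of $J$ are simple. By first-order perturbation theory, the real part of every eigenvalue of $\Delta+J$ tends to the common diagonal entry as $\omega\to\infty$. The system is therefore stable for large $\omega$.

## Appendix C: Single-mode covariance bound

Replace $c$ by $c-\langle c\rangle$, which leaves Eq. (5) unchanged. Put $n=\langle c^\dagger c\rangle$ and $m=\langle c^2\rangle$. The eigenvalues of $2V$ are $2n+1\mp2|m|$, so Eq. (13) is equivalent to

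$$
|m|^2\le n\left(n+\tfrac12\right). \tag{C1}
$$

The case $n=0$ is trivial, so assume $n>0$.

For $\theta=0$, Eq. (A1) and Fatou's lemma give $\sum_{ij}W_{ij}d(p_j,p_i)\le1$. In particular, $W_{ij}=0$ whenever $p_j>0=p_i$. On pairs of occupied states, define $w_{ij}=W_{ij}p_j$ and $x_{ij}=\ln(p_i/p_j)$. Using $\sum_{ij}W_{ij}(p_i-p_j)=1$, we obtain

$$
\sum w_{ij}=n,\qquad\sum w_{ij}e^{x_{ij}}\le n+1,\qquad\sum w_{ij}x_{ij}\ge0 . \tag{C2}
$$

Symmetrizing $m=\sum c_{ji}c_{ij}p_j$ also gives $|m|\le\sum\sqrt{w_{ij}w_{ji}}\cosh(x_{ij}/2)$.

For $\beta>0$, let $t=\cosh(\beta/2)$ and $k=\sinh\beta/\beta$. Then

$$
|\sinh x-kx|\le|\cosh x-\cosh\beta| .
$$

To see this, take $x>0$. Both expressions inside the moduli have the sign of $x-\beta$. So does the second minus the first, $e^{-x}+kx-\cosh\beta$, which is increasing and vanishes at $\beta$.

Now set $h(x)=2t^2+1+e^x-kx$ and $C=\cosh(x/2)$. Since $\cosh x-\cosh\beta=2(C^2-t^2)$,

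$$
h(x)h(-x)=4(t^2+C^2)^2-(\sinh x-kx)^2\ge16t^2C^2 .
$$

Both factors are positive, because their sum is positive. Pairing $(i,j)$ with $(j,i)$ and using Eq. (C2), we find

$$
4t|m|\le\sum w_{ij}h(x_{ij})\le2t^2n+2n+1 .
$$

The choice $t^2=1+1/(2n)$ proves Eq. (C1).

## Appendix D: Construction with a small heralding rate

Take $\theta_0\le\kappa/4$ from Eq. (21), and set

$$
\lambda=\kappa/s,\qquad g=\theta_0/\bar n,\qquad\Gamma=g\hat n/2,\qquad\hat n=c^\dagger c .
$$

Let $\Pi_K$ project onto the Fock levels $0,\dots,K$, with $K$ even. For $0\le\xi\le1$, define

$$
H=\Pi_KH_\lambda\Pi_K+B,\qquad B=(\xi-1)\frac{i\lambda}{\sqrt2}\big(|0\rangle\langle2|-|2\rangle\langle0|\big).
$$

States supported on these levels stay there. The finite-dimensional Perron–Frobenius theorem [20] shows that the largest real part in the spectrum of $\mathcal L$ is an eigenvalue $-\theta(\xi)$ with a positive eigenoperator. The function $\theta(\xi)$ is continuous. Also $\theta(0)=0$, since the vacuum is then stationary.

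For $\xi>0$ the evolution is irreducible. Indeed, a nonzero subspace invariant under $c$ and $H-i(\kappa+g)\hat n/2$ contains $|0\rangle$, then every even level, and then every odd level. The steady state on these levels is thus unique and attracts every initial state supported on them.

**Control of the cutoff.** For any function $f$ of $\hat n$, Eq. (3) gives

$$
g\langle\hat nf\rangle-\theta\langle f\rangle=\langle i[H,f]\rangle+\kappa\big\langle\hat n\,[f(\hat n-1)-f(\hat n)]\big\rangle . \tag{D1}
$$

The matrix elements of $H$ and the positivity of $\rho$ imply

$$
|\langle i[H,f]\rangle|\le\frac\lambda2\sum_n(n+2)\,|f(n+2)-f(n)|\,(\rho_{nn}+\rho_{n+2,n+2}). \tag{D2}
$$

For $f=(\hat n+1)^l$, these relations give $g\langle\hat nf\rangle\le(\theta+C_l\lambda)\langle f\rangle$, where $C_l$ depends only on $l$. By induction, every moment is bounded uniformly in $K$ and $\xi$, provided $\theta\le\kappa/4$. The two highest levels then have population $O(K^{-6})$.

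The operator $(1-\Pi_K)H_\lambda\Pi_K$ acts only on those two levels and has norm $O(K)$. In the stationary equation for $Q^2$ or for a bounded observable, replacing $\Pi_KH_\lambda\Pi_K$ by $H_\lambda$ therefore causes an error $O(K^{-1})$.

**Choice of $\xi$.** Set $\xi=1$, and suppose that $\theta(1)\le\kappa/4$ for arbitrarily large $K$. Take $Y=e^{-P^2}$. The Hamiltonian $H_\lambda$ and the reservoir contribute to its Heisenberg derivative

$$
\left(\lambda-\frac\kappa2\right)PY'+\frac\kappa4Y''=-\left[2(\lambda-\kappa)P^2+\frac\kappa2\right]Y\le-\frac\kappa2Y .
$$

The decay operator satisfies

$$
\{\Gamma,Y\}=\frac g2\,Y^{1/2}(Q^2-1)Y^{1/2}\ge-\frac g2Y .
$$

Jensen's inequality and the moment bound keep $\langle Y\rangle$ away from zero, uniformly in $K$. Stationarity then gives

$$
\theta(1)\ge\frac{\kappa-g}2-O(K^{-1})\ge\frac{3\kappa}8-O(K^{-1}),
$$

a contradiction. Thus $\theta(1)>\kappa/4$ for all large $K$, and by continuity some $\xi\in(0,1)$ has $\theta(\xi)=\theta_0$. For that value, $\langle\hat n\rangle=\theta_0/g=\bar n$.

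**Population of the lowest levels.** Let $\tau=\theta_0/(12\lambda)<1/96$, so that $\bar n^{-\tau}=s/120$. For $f(n)=(n+1)^{-\tau}$ we have

$$
|f(n+2)-f(n)|\le\frac{2\tau f(n)}{n+1},\qquad f(n)\le2f(n+2).
$$

The right side of Eq. (D2) is therefore at most $6\lambda\tau\langle f\rangle=\theta_0\langle f\rangle/2$. The last term of Eq. (D1) is nonnegative. By concavity,

$$
\frac{\theta_0}2\langle f\rangle\le g\langle\hat n^{1-\tau}\rangle\le g\,\bar n^{1-\tau}=\frac{\theta_0s}{120}.
$$

It follows that $\langle\Pi_4\rangle\le5^\tau\langle f\rangle<s/52$.

**Variance.** The Hamiltonian $H_\lambda$ and the reservoir contribute $-(\kappa+2\lambda)Q^2+\kappa/2$ to the derivative of $Q^2$. The decay operator satisfies

$$
\{\Gamma,Q^2\}=2Q\Gamma Q-\frac g2\ge-\frac g2 .
$$

The commutator $[B,Q^2]$ is supported on the levels $0,\dots,4$. Its norm is at most $13\lambda$, because $\|B\|\le\lambda/\sqrt2$ and $\|\Pi_4Q^2\Pi_4\|\le9$. The stationary equation now gives

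$$
(\kappa+2\lambda-\theta_0)\,2\langle Q^2\rangle\le\kappa+g+26\lambda\langle\Pi_4\rangle+O(K^{-1})\le\frac{7\kappa}4+O(K^{-1}).
$$

Since $\kappa+2\lambda-\theta_0>2\kappa/s$, we obtain $2\langle Q^2\rangle<s$ for large $K$. This proves the claim made with Eq. (21).
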